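\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Gnp}{\mathcal G_{n,p}}
\newcommand{\Cat}{\mathrm{Cat}}

\begin{document}

\title[Switching perfect matchings in random graphs]
{A sharp Catalan threshold for switching perfect matchings in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A switch changes a perfect matching along an alternating $4$-cycle.
We show that the switch graph on the perfect matchings of the
Erd\H os--R\'enyi graph $\Gnp$ acquires a giant component at the sharp
threshold $p=1/(2\sqrt n)$. The transition is abrupt. Above the
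threshold, almost any two of the $n^{n/4+o(n)}$ perfect matchings are
joined by a sequence of at most $n\log^5n$ switches. Below it, the
component of a typical perfect matching has at most $2^n$ elements, and
we find the asymptotic number of edges that they use. The constant comes
from two families of Catalan growth: binary trees, which bring new edges
into a matching, and irreducible quadrangulations of the hexagon, which
make it possible to alter a few edges and restore all the others.
\end{abstract}

\maketitle

\section{Introduction}

Diaconis, Graham and Holmes \cite{DGH} proposed to sample perfect
matchings by means of the smallest possible move. A \emph{switch} in a
graph $G$ replaces two edges $ab,cd$ of a matching by $ac,bd$, provided
that these are also edges of $G$. The \emph{switch graph} of $G$ has the
set $\Omega(G)$ of perfect matchings as its vertex set, and two
matchings are adjacent if they differ by a switch. A random walk on this
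graph can produce an almost uniform perfect matching only if one
component contains almost all of $\Omega(G)$.

In this work, we determine when such a component appears for the random
graph $\Gnp$. Perfect matchings exist once $p$ is of order $(\log n)/n$,
but switches connect them only at the much larger density
$1/(2\sqrt n)$.

\subsection{Main results}

Throughout, $n\to\infty$ through even integers, and \emph{with high
probability} means with probability tending to $1$. Let $\theta(G)$ be
the proportion of $\Omega(G)$ that lies in a largest component of the
switch graph.

\begin{theorem}\label{T_main}
Fix $\lambda>0$ and let $np^2=\lambda$. Then, in probability,
\[
\theta(\Gnp)\to
\begin{cases}
0,&\text{if }\lambda<1/4;\\
1,&\text{if }\lambda>1/4.
\end{cases}
\]
Moreover, if $\lambda>1/4$ and $A>0$ is fixed, then with high
probability all but a proportion $n^{-A}$ of the pairs of perfect
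matchings are joined by a sequence of at most $n\log^5n$ switches.
\end{theorem}

The transition is not visible in a single step. On both sides of the
threshold, a typical edge of a typical matching takes part in a bounded
number of available switches.

Our second result describes the subcritical components. Let $R(M)$ be
the union of all the matchings in the component of $M$.

\begin{theorem}\label{T_sub}
Fix $0<\lambda<1/4$, let $np^2=\lambda$, and let $1<\rho<2$ be the
smaller root of
\[
\rho=1+\lambda\rho^2.
\]
If $M$ is a uniformly random perfect matching of $\Gnp$, then
$|R(M)|\sim\rho n/2$ in probability. In particular, with high
probability the component of $M$ has at most $2^n$ elements.
\end{theorem}

\subsection{Related work}

Switches connect all domino tilings of a simply connected planar region,
by the work of Thurston \cite{Thu}. Dyer, Jerrum and M\"uller \cite{DJM}
and Dyer and M\"uller \cite{DM} studied the hereditary graph classes on
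which the switch chain is ergodic or rapidly mixing. In general it is
PSPACE-complete to decide whether two perfect matchings are connected by
switches \cite{BBH}. Kang and Legrand-Duchesne \cite{KL} investigated
the component structure of the switch graph under Dirac-type conditions,
which require degrees linear in $n$. The scale $n^{-1/2}$ also appears
in a different reconfiguration problem, the friends-and-strangers graphs
of Alon, Defant and Kravitz \cite{ADK}. We are not aware of a published
determination of the threshold in Theorem \ref{T_main}.

Our lower bound uses the witness graphs of Balogh, Bollob\'as and Morris
\cite{BBM}, with their Aizenman--Lebowitz property \cite{AL}. The method
of obtaining a sharp constant by counting tree-like witnesses, and
charging each departure from a tree to an excess edge, is taken from
Bartha, Kolesnik, Kronenberg and Peled \cite{BKKP}. Luria and Peled
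\cite{LP} used the enumeration of planar maps to fill short cycles in a
random complex, and we use this idea in Section \ref{S_cat}. The last
step of the upper bound adapts the canonical paths of Jerrum and
Sinclair \cite{JS}.

\subsection{Outline}

Section \ref{S_over} explains the strategy, and Section \ref{S_tools}
provides two embedding lemmas. In Sections \ref{S_trees}--\ref{S_UB} we
prove Theorem \ref{T_main} for $\lambda>1/4$. Section \ref{S_LB} treats
$\lambda<1/4$ and proves Theorem \ref{T_sub}.

\section{Context and proof overview}\label{S_over}

We write $P+Q$ for the union of vertex-disjoint matchings. We write
$P\leftrightarrow Q$ if $P$ and $Q$ are matchings on the same vertex set
that are connected by switches. An event is \emph{very likely} if it
fails with probability $n^{-\omega(1)}$. A set of vertices is
\emph{small} if it has at most $\log^6n$ elements, so that there are
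$\exp(O(\log^7n))$ small sets. We put
\[
K=\log^{200}n,\qquad \Cat(q)=\frac1{q+1}\binom{2q}q .
\]

\subsection{Planting}

It is easier to choose the matching first and the graph afterwards, as
is usual for random constraint satisfaction problems \cite{ACO}. The
\emph{planted model} is $G=M\cup\Gnp$, where $M$ is a fixed perfect
matching of $K_n$.

We use the following theorem of Janson \cite{Jan}. Let $Z$ be the number
of perfect matchings of the uniformly random graph $\mathcal G_{n,m}$
with $m$ edges. If $m/n^{3/2}$ tends to a positive constant, then
$Z/\E Z$ converges in distribution to a log-normal random variable. In
particular, $Z/\E Z$ is bounded away from $0$ in probability, and
$Z=n^{n/4+o(n)}$ with high probability.

\begin{lemma}[Planting]\label{L_plant}
Let $\mathcal B$ be an isomorphism-invariant property of pairs $(G,M)$.
Let $\beta$ be the proportion of perfect matchings of $\Gnp$, with
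$np^2=\lambda$, that have $\mathcal B$. Suppose that one of the
following holds in the planted model, for every sequence $p$ with
$np^2\to\lambda$.
\begin{enumerate}
\item $\P(\mathcal B)=n^{-\omega(1)}$.
\item $\P(\mathcal B)=o(1)$, and $\mathcal B$ is increasing in $G$.
\end{enumerate}
Then $\beta\to0$ in probability. In case (1), $n^A\beta\to0$ in
probability for every fixed $A$.
\end{lemma}

\begin{proof}
It suffices to prove this for $\mathcal G_{n,m}$, for every sequence
$m\sim\sqrt{\lambda/n}\binom n2$. Let $\P_m$ be the law of $M$ together
with $m-n/2$ uniformly random further edges. By symmetry,
$\E(\beta Z)=\P_m(\mathcal B)\,\E Z$.

The law $\P_m$ is the planted model with
$p=(m-n/2)/(\binom n2-n/2)$, conditioned on its number of edges being
equal to the mean. A binomial distribution with an integer mean has this
mean as a mode and as a median. Hence
$\P_m(\mathcal B)\le n^2\P(\mathcal B)$ in general, and
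$\P_m(\mathcal B)\le2\P(\mathcal B)$ if $\mathcal B$ is increasing. Now
apply Markov's inequality and Janson's theorem.
\end{proof}

\subsection{The first Catalan count}

An edge $ac$ enters a matching through two edges $ab$ and $cd$, which
may themselves have entered in the same way. This leads to a binary
tree. In the planted model, the expected number of such trees with $q$
switches is about $n\,\Cat(q)\lambda^q$. When $\lambda<1/4$ these
numbers have sum $\rho n$, and we show that other ways of reaching an
edge contribute little. When $\lambda>1/4$, we show that \emph{any} few
disjoint edges of $G$ can be brought into a typical matching.

\subsection{The second Catalan count}

Inserting an edge disturbs many others, so insertions alone do not
connect two given matchings. Let $C$ be a short even cycle, and let
$C_0,C_1$ be its two perfect matchings. A \emph{catalyst} for $C$ is a
matching $P$, vertex-disjoint from $C$, such that
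\[
C_0+P\leftrightarrow C_1+P.
\]
Given a catalyst, we can insert $P$, pass from $C_0$ to $C_1$, and then
undo the insertion.

We build catalysts from discs in $G$ that are bounded by $C$ and tiled
by $4$-cycles. The relevant discs with $j$ inner vertices number
$4^{j-o(j)}$, and each inner vertex comes with two edges. So they, too,
become abundant when $\lambda>1/4$. Since there is no room to spare in
this count, we do not restrict to discs that have suitable perfect
matchings. Instead we use a bounded gadget that acts as a twin of a
given vertex (Lemma \ref{L_twin}), and turns an arbitrary disc into a
catalyst.

\section{Towards the upper bound}\label{S_tools}

In Sections \ref{S_tools}--\ref{S_UB} we assume that
$np^2\to\lambda>1/4$, unless stated otherwise. Fix
$1/4<\lambda_1<\lambda$. We use a coupling $\Gnp\supseteq G_1\cup G_2$,
where $G_1$ and $G_2$ are independent random graphs with densities
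\[
p_1=\sqrt{\lambda_1/n},\qquad p_2=p-p_1=\Theta(n^{-1/2}).
\]
In $G_1$ we find structures of order $O(\log\log n)$, which gain a
factor $K$ from the Catalan counts. We then join them up with edges of
$G_2$.

We use Janson's inequality in the following form
\cite[Theorem 2.18]{JLR}. Consider a finite list of edge sets. Let $\mu$
be the expected number of them that are present in a binomial random
graph. Let $\bar\Delta$ be the expected number of ordered pairs,
including the diagonal, that are present and share an edge. Then the
probability that none is present is at most $\exp(-\mu^2/\bar\Delta)$.

\subsection{Bounded extensions}

Call a graph with some distinguished \emph{roots} \emph{sparse} if, for
every nonempty set $T$ of non-roots, at most $2|T|-1$ edges lie within
$T$ or join $T$ to a root. The following is standard; cf.\ Spencer
\cite{Spe}.

\begin{lemma}[Extensions]\label{L_ext}
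Fix a sparse rooted graph with no edges between roots. It is very likely
that, for every small set $U$, every injective placement of the roots
extends to a copy in $\Gnp$ whose non-roots avoid $U$.
\end{lemma}

\begin{proof}
Fix $U$ and the roots. Pairs of copies with $i\ge1$ common non-roots
contribute $O(n^{-i}p^{-(2i-1)})=O(n^{-1/2})$ to $\bar\Delta/\mu^2$. The
failure probability is thus $\exp(-\Omega(\sqrt n))$, and a union bound
applies.
\end{proof}

\subsection{Chains}

A \emph{link} is a uniformly random element of a finite set, which
determines a tuple of vertices called its \emph{coordinates}. A
\emph{pattern} is a list of $h\le9$ formal edges. Each of them joins a
coordinate of the current link to another such coordinate, to a
coordinate of the previous link, or to a fixed vertex. We require that
every coordinate of the current link is used, and that some edge uses
the previous link.

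\begin{definition}[Spread links]
The link is \emph{spread} for the pattern if the following hold.
\begin{enumerate}
\item[(S1)] Any given value of the whole tuple has probability at most
$n^{-h/2}/K$.
\item[(S2)] Let $0\le s<h$. Let $J$ be a nonempty set of coordinates
that contains all the endpoints, in the current link, of some $s$ edges
of the pattern. Then any given value of the coordinates in $J$ has
probability at most $n^{-s/2-0.3}$.
\end{enumerate}
\end{definition}

A \emph{double chain} consists of two sequences of
$t=\lceil\log n\rceil$ links, where all $2t$ links are independent. Each
sequence has its own fixed vertices, including some that play the role
of link $0$. The edges of the double chain are those prescribed by the
pattern at each link, together with one \emph{closing edge}. The latter
joins a specified coordinate of the last link of one sequence to a
specified coordinate of the last link of the other. This makes $m=2ht+1$
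edges.

\begin{lemma}[Chain lemma]\label{L_chain}
Suppose that the link is spread. Let $\mathcal E$ be an event of
probability at least $1/2$, on which the $m$ edges are distinct and none
is a loop. Then, with probability at least $1-\exp(-\log^8n)$, the graph
$G_2$ contains all the edges of some outcome in $\mathcal E$.
\end{lemma}

\begin{proof}
Let $X$ be the random edge set. We first show that it is spread in the
sense of \cite{FKNP}. Put $\sigma=n^{-1/2}K^{-1/(2h)}$, and fix a
nonempty edge set $S$. There are at most $(2m)^{|S|}$ ways of assigning
the edges of $S$, with orientations, to distinct positions in the double
chain. Fix one. It prescribes some coordinates of some links.

Call a link \emph{full} if all of its $h$ positions are assigned. By
(S1), a full link takes its prescribed value with probability at most
$\sigma^hK^{-1/2}$. By (S2), a link with $s<h$ assigned positions and at
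least one prescribed coordinate does so with probability at most
$\sigma^sn^{-0.29}$. If the closing edge is not assigned, then the
product of these probabilities is at most $\sigma^{|S|}$.

Suppose that the closing edge is assigned, and consider either sequence.
If all of its links are full, then it supplies a spare factor
$K^{-t/2}\le n^{-0.29}$. Otherwise, its last link that is not full has a
coordinate prescribed by the next link or by the closing edge. This
again supplies a spare factor $n^{-0.29}$. Since $n^{-0.58}\le\sigma$,
the product is at most $\sigma^{|S|}$ in this case too.

Therefore $\P(S\subseteq X\mid\mathcal E)\le(4m\sigma)^{|S|}$. For the
list of outcomes in $\mathcal E$, which are equally likely, we obtain
\[
\frac{\bar\Delta}{\mu^2}
\le\sum_{i=1}^m\binom mi\Big(\frac{4m\sigma}{p_2}\Big)^i
=O(K^{-1/18}\log^2n)=O(\log^{-9}n),
\]
and Janson's inequality completes the proof.
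\end{proof}

\section{Inserting edges}\label{S_trees}

In this section we work in the planted model, with its fixed matching
$M$.

\subsection{Counting switch trees}

\begin{definition}[Switch trees]
A \emph{switch tree of order $q$} is a plane binary tree with $q$
internal nodes, whose $q+1$ leaves are labelled by distinct edges of
$M$, each with an orientation. An internal node whose children have the
labels $(a,b)$ and $(c,d)$ receives the label $(a,c)$. It represents the
switch with \emph{inputs} $ab,cd$ and \emph{outputs} $ac,bd$. The label
of the root is the \emph{target}. The tree is \emph{present} in a graph
if all the outputs are edges of that graph.
\end{definition}

The vertices of a switch tree are those of its leaf labels. Its $2q$
outputs are distinct and do not belong to $M$. If the tree is present,
then performing its switches from the leaves upwards turns its leaves
into a matching that contains the target.

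\begin{lemma}[Overlapping trees]\label{L_overlap}
Let $T,T'$ be switch trees with a common vertex, which use $s$ edges of
$M$ in total. Then together they have at least $2(s-1)$ distinct
outputs. The inequality is strict if $T\ne T'$ and they have the same
target.
\end{lemma}

\begin{proof}
Start with the $s$ edges of $M$. Add the outputs of the switches of $T$,
and then those of $T'$, each from the leaves upwards. The final graph is
connected, so exactly $s-1$ switches join two components. Call these
\emph{main}. Each main switch adds two new edges, which proves the
inequality. Note that all switches of $T$ are main.

Suppose that equality holds. Then each edge outside $M$ is an output of
exactly one main switch. A main switch joins two components by two
disjoint edges, so it creates only one $4$-cycle. Hence every switch of
$T'$ is a main switch or the reverse of one.

Consider the first reversed switch in $T'$, if there is one. Its inputs
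$ac,bd$ are the outputs of a main switch $\tau$. The child labelled by
$ac$ is an internal node, and its switch comes earlier, so it must be
$\tau$. Then both subtrees contain $b$, which is impossible.

Thus, in both trees, the switch at an internal node is the unique main
switch that outputs its label. As a node is a leaf exactly when its
label is in $M$, the target determines the tree.
\end{proof}

\begin{lemma}[Many trees]\label{L_trees}
Let $np^2$ tend to any positive constant, and let $Q=O(\log\log n)$. It
is very likely that $\Gnp$ contains a family of at least
\begin{equation}\label{E_trees}
(1-o(1))\,n\sum_{q=0}^Q\Cat(q)(np^2)^q
\end{equation}
switch trees of order at most $Q$, with distinct targets, such that each
vertex lies in at most $n^{0.01}$ of them.
\end{lemma}

\begin{proof}
The expected number of present trees of order $q$ is
$\Cat(q)\,n(n-2)\cdots(n-2q)\,p^{2q}$, and these numbers sum to
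\eqref{E_trees}. There are $n^{o(1)}$ choices for the shapes of two
trees and for the coincidences between their leaves. By Lemma
\ref{L_overlap}, the expected number of pairs of present trees that meet
is at most $n^{1+o(1)}$. The expected number of pairs of distinct
present trees with the same target is at most $n^{1/2+o(1)}$.

Delete each tree that shares its target with another, or that meets more
than $n^{0.01}$ trees, counting itself. This deletes $o(n)$ trees in
expectation. So the maximum size $Y$ of a family with the required
properties has expectation at least \eqref{E_trees}. Changing the edges
at one vertex changes $Y$ by at most $n^{0.01}$. By Azuma's inequality
for vertex exposure, it is very likely that $Y\ge\E Y-n^{0.9}$.
\end{proof}

\subsection{Flexible matchings}

\begin{definition}[Flexibility]
A perfect matching $M$ of $G$ is \emph{flexible} if the following holds
for every path $bacd$ in $G$ and every small set
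$U\supseteq\{a,b,c,d\}$. There is a set $N\subseteq M$ of at most
$\log^2n$ edges, avoiding $U$, such that at most $\log^2n$ switches turn
$N+ab+cd$ into a matching that contains $ac$.
\end{definition}

\begin{proposition}[Insertion]\label{P_flex}
In the planted model, it is very likely that $M$ is flexible.
\end{proposition}

\begin{proof}
Since $4\lambda_1>1$, Lemma \ref{L_trees}, with $Q$ a large multiple of
$\log\log n$, gives a family of at least $2Kn$ trees in $G_1$. Condition
on $G_1$. Fix distinct vertices $a,b,c,d$ and a small set $U$ containing
them. At least $Kn$ trees of the family avoid $U$. Let the link be a
uniformly random one of these, with its target $(y,z)$ as coordinates.

In the first sequence we use the edges
\[
ay_i,\quad y_{i-1}z_i\qquad(1\le i\le t),
\]
with $y_0=b$. In the second we use $cy'_i$ and $y'_{i-1}z'_i$, with
$y'_0=d$. The closing edge is $y_ty'_t$. Here $h=2$. Condition (S1)
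holds because the targets are distinct. Condition (S2) holds because a
given vertex lies in the link with probability at most $n^{-0.99}$. For
the same reason, the event $\mathcal E$ that the $2t$ trees are
vertex-disjoint has probability $1-o(1)$. By Lemma \ref{L_chain} and a
union bound, it is very likely that $G_2$ contains such a double chain
for all choices of $a,b,c,d$ and $U$.

Let $N$ be the set of leaves of the $2t$ trees. First perform the
switches of these trees, which produces all the edges $y_iz_i$ and
$y'_iz'_i$. Then, for $i=1,\dots,t$, switch $ay_{i-1},y_iz_i$ to
$ay_i,y_{i-1}z_i$, and do the same in the second sequence. Finally,
switch $ay_t,cy'_t$ to $ac,y_ty'_t$. Both $|N|$ and the number of
switches are $O(tQ)$.
\end{proof}

\section{Catalysts}\label{S_cat}

This section concerns $G=\Gnp$ alone. A \emph{disc} with boundary $C$ is
a simple $2$-connected plane graph whose outer face is bounded by the
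cycle $C$, and whose inner faces are bounded by $4$-cycles. A disc is
bipartite.

\subsection{Counting discs}

A disc bounded by a hexagon is \emph{irreducible} if each of its
$4$-cycles bounds an inner face. Let $\mathcal Q_j$ be the set of
irreducible discs with a labelled boundary hexagon and $j\ge1$
unlabelled inner vertices. By a theorem of Mullin and Schellenberg
\cite{MS} (see \cite{FPS} for a bijective proof),
\begin{equation}\label{E_MS}
|\mathcal Q_j|=\frac6{j+2}\,\Cat(j).
\end{equation}
Each member has $j+6$ vertices and $2j+7$ edges. For a graph $S$, put
$\delta(S)=2v(S)-e(S)$.

\begin{lemma}[Partial discs]\label{L_partial}
Let $S$ be a subgraph of $D\in\mathcal Q_j$.
\begin{enumerate}
\item If $v(S)\ge i$, where $1\le i\le3$, then $\delta(S)\ge i+1$.
\item If $S$ contains four boundary vertices, then $\delta(S)\ge5$.
\item If $S$ contains the boundary hexagon and $S\ne D$, then
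$\delta(S)\ge6$.
\end{enumerate}
\end{lemma}

\begin{proof}
A simple bipartite planar graph with $v\ge3$ vertices has at most $2v-4$
edges, which gives (1). If $v\ge4$ and equality holds, then every face
of $S$ is bounded by a $4$-cycle. Applying irreducibility to the outer
face of $S$, we see that $S$ is itself a $4$-cycle. A $4$-cycle on
boundary vertices would use a chord of the hexagon. This chord would
split $D$ into two faces, contrary to $j\ge1$. This proves (2).

If $S$ has $\kappa$ components, then Euler's formula gives
\[
\delta(S)=2+2\kappa+\sum_\Phi\big(|\Phi|/2-2\big),
\]
where $|\Phi|$ is the total boundary length of the face $\Phi$ of $S$.
In (3), the outer face contributes $1$ and no term is negative. So
$\delta(S)\ge5$, and equality means that $S$ is connected and all of its
inner faces are $4$-cycles. These are then faces of $D$, and $S=D$.
\end{proof}

A \emph{block} is a member of $\mathcal Q_j$ together with an embedding
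of it in $G_1$. Its \emph{boundary} is the resulting $6$-tuple of
vertices.

\begin{lemma}[Many discs]\label{L_discs}
For some $j=O(\log\log n)$, it is very likely that there is a family of
at least $2Kn^{5/2}$ blocks, with distinct boundaries, such that
\begin{itemize}
\item each vertex lies in at most $n^{1.51}$ of them; and
\item for $1\le i\le4$, at most $n^{(4-i)/2+0.01}$ of them have given
vertices in $i$ given boundary positions.
\end{itemize}
\end{lemma}

\begin{proof}
The expected number of blocks is
$(1-o(1))|\mathcal Q_j|\lambda_1^{j+7/2}n^{5/2}$. By \eqref{E_MS}, this
is at least $4Kn^{5/2}$ when $j$ is a large multiple of $\log\log n$.

Two blocks can have their shapes and their vertex coincidences chosen in
$n^{o(1)}$ ways. If their intersection is $S$, then the expected number
of such pairs is at most $n^{5-\delta(S)/2+o(1)}$. By Lemma
\ref{L_partial}, we expect at most $n^{4+o(1)}$ pairs that meet, and at
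most $n^{(9-i)/2+o(1)}$ pairs that agree in $i\le4$ boundary positions.
A block is determined by its boundary and its edges, since its faces are
its $4$-cycles. So we also expect at most $n^{2+o(1)}$ pairs of distinct
blocks with the same boundary.

Deleting every block that takes part in a violation of the required
properties therefore removes at most $n^{2.49+o(1)}$ blocks in
expectation. Hence the maximum size of a valid family has expectation at
least $3Kn^{5/2}$. It changes by at most $n^{1.51}$ when the edges at
one vertex are changed, and Azuma's inequality completes the proof.
\end{proof}

\subsection{Filling cycles}

\begin{lemma}[Filling]\label{L_fill}
Fix $L$. It is very likely that, for every small set $U$, every even
cycle of $G$ of length at most $L$ bounds a disc in $G$ with
$O(\log^2n)$ inner vertices, none of which lies in $U$.
\end{lemma}

\begin{proof}
We first fill hexagons, avoiding any given set $U$ of at most
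$2\log^6n$ vertices. Condition on $G_1$. Fix distinct vertices
$u,y_0,z_0,v,z'_0,y'_0$, which are to form the hexagon in this order,
and add them to $U$.

Let the link consist of two independent uniformly random vertices $y,z$,
and an independent uniformly random block that avoids $U$ from the
family of Lemma \ref{L_discs}. There are at least $Kn^{5/2}$ such
blocks. The coordinates are $y,z$ and the boundary $(w_1,\dots,w_6)$ of
the block. At the $i$th link we use the $h=9$ edges
\[
uy_i,\ y_iz_i,\ z_iv
\qquad\text{and}\qquad
w_1u,\ w_2y_{i-1},\ w_3z_{i-1},\ w_4v,\ w_5z_i,\ w_6y_i .
\]
We call the last six \emph{spokes}. The second sequence is the same with
primes on $y$ and $z$, and the closing edge is $y_tz'_t$.

Condition (S1) holds because the boundaries are distinct. For (S2),
suppose that $J$ contains $\alpha$ of the coordinates $y,z$ and $\beta$
of the others. Put $\phi=0$ if $\beta=0$, and $\phi=\min(\beta+1,5)$
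otherwise. A given value on $J$ has probability at most
$n^{-(2\alpha+\phi)/2+0.01}$, so it suffices to show that
$2\alpha+\phi\ge s+1$.
\begin{itemize}
\item If $\alpha=0$, then $\beta\ge1$ and $s\le\min(\beta,4)=\phi-1$.
\item If $\alpha\ge1$ and the $s$ edges include at most five spokes,
then they include at most $\phi$ spokes and at most $2\alpha-1$ other
edges.
\item If they include all six spokes, then $2\alpha+\phi=9\ge s+1$.
\end{itemize}
Let $\mathcal E$ be the event that all the chosen vertices and blocks
are pairwise disjoint and avoid $U$. It has probability $1-o(1)$. By
Lemma \ref{L_chain} and a union bound, it is very likely that such a
double chain exists in $G_2$ for all choices of the six vertices and of
$U$.

Draw the paths $uy_iz_iv$ and $uy'_iz'_iv$ side by side inside the
hexagon. Between two consecutive paths of a sequence, place the
corresponding block. Its spokes divide the surrounding ring into six
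quadrilaterals. The closing edge divides the middle hexagon into two
quadrilaterals. We obtain a disc with $O(tj)$ inner vertices.

Now let $C$ be any even cycle of length at most $L$. Join a new vertex
$o$ to the vertices of $C$ by internally disjoint paths, whose lengths
are alternately $2$ and $3$. This extension is sparse. Indeed, a set $T$
of its non-roots accounts for at most $|T|$ edges if $o\notin T$, and
for at most $2(|T|-1)$ edges if $o\in T$. By Lemma \ref{L_ext}, it can
be found outside $U$. It divides $C$ into hexagons, which we fill one at
a time, avoiding $U$ and all the vertices used so far.
\end{proof}

\subsection{From discs to catalysts}

In the rest of this section we assume the conclusion of Lemma
\ref{L_ext} for the two rooted graphs in the next proof. The matching
$T_u$ below behaves like an edge from $u$ to a twin of $b$.

\begin{lemma}[Twin gadget]\label{L_twin}
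Let $b$ be a vertex of $G$, let $W$ be a set of three of its neighbors,
and let $U$ be a set of $O(\log^3n)$ vertices. Then there are a set
$V_0$ of $41$ vertices outside $U\cup W\cup\{b\}$ and, for each
$u\in W$, a matching $T_u$ with vertex set $V_0\cup\{u\}$, such that
\begin{equation}\label{E_twin}
bu+T_{u'}\leftrightarrow bu'+T_u
\end{equation}
by $O(1)$ switches, for all distinct $u,u'\in W$.
\end{lemma}

\begin{proof}
First find new vertices $f,g,x_1,x_2,x_3$ such that $f$ is adjacent to
$b$, and each $x_i$ is adjacent to both $f$ and $g$. Next, for each
$u\in W$ and $i\in\{1,2,3\}$, find a path $zyy'z'$ on four new vertices,
together with the edges $zu$, $yb$, $y'f$ and $z'x_i$. All of these
extensions are sparse. For this path, put
\[
O_{u,i}=\{yz,\ y'z'\},\qquad I_{u,i}=\{uz,\ yy',\ z'x_i\}.
\]
Switch $bu,yz$ to $by,uz$, then $fx_i,y'z'$ to $fy',x_iz'$, and then
$by,fy'$ to $bf,yy'$. This shows that
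\begin{equation}\label{E_park}
bu+fx_i+O_{u,i}\leftrightarrow bf+I_{u,i}.
\end{equation}
For a permutation $(i,k,l)$ of $(1,2,3)$, define
\[
T_u(i,k,l)=fx_i+I_{u,k}+gx_l+\sum_{(v,r)\ne(u,k)}O_{v,r}.
\]
Using \eqref{E_park} forwards for $(u,i)$ and then backwards for
$(u',k)$, and then switching the edges at $f$ and $g$, we get
\[
bu+T_{u'}(i,k,l)\leftrightarrow bu'+T_u(k,i,l)
\leftrightarrow bu'+T_u(l,i,k).
\]
This exchanges $u$ and $u'$ and rotates the indices. Doing it three
times exchanges $u$ and $u'$ and restores the indices. So we may take
$T_u=T_u(1,2,3)$.
\end{proof}

\begin{lemma}[Discs give catalysts]\label{L_cat}
Let $D\subseteq G$ be a disc with boundary $C$ and $F=O(\log^2n)$ inner
faces. Let $U\supseteq V(D)$ be a set of $O(\log^2n)$ vertices. Then $C$
has a catalyst $P$ with at most $21F$ edges, which meets $U$ only in
inner vertices of $D$, such that $C_0+P\leftrightarrow C_1+P$ by $O(F)$
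switches.
\end{lemma}

\begin{proof}
We use induction on $F$, keeping $U$ fixed. If $F=1$, take
$P=\emptyset$.

If $F>1$, then some inner face $\Phi$ meets $C$ in exactly a path $R$
with one, two or three edges. (Consider the faces with an edge on $C$.
If one of them meets $C$ in a disconnected set, then its removal splits
the disc into smaller discs. Choose such a face and such a piece with
the fewest faces. Any face of that piece with an edge on $C$ will do.)
Let $R'$ be the rest of the boundary of $\Phi$. Replacing $R$ by $R'$
turns $C$ into a cycle $C'$, which bounds a disc with $F-1$ faces. Let
$P'$ be its catalyst. By induction, $P'$ avoids both $C$ and $C'$.

\textbf{Odd case.} Suppose that $R$ has one or three edges, and let
$R''$ be the rest of $C$. Then $R,R',R''$ are internally disjoint paths
of odd length with the same ends. For each of them, say $X$, their union
has a perfect matching $N_X$ that matches both ends along $X$, and
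matches the inner vertices of the other two paths along those paths. The
matchings $N_R$ and $N_{R'}$ differ by a switch on $\Phi$, while
$N_{R'}$ and $N_{R''}$ differ exactly on $C'$. Hence
\[
N_R+P'\leftrightarrow N_{R'}+P'\leftrightarrow N_{R''}+P'.
\]
Since $N_R$ and $N_{R''}$ differ exactly on $C$, we may take $P$ to be
$P'$, together with the middle edge of $R'$ if $R'$ has three edges.

\textbf{Even case.} Suppose that $R=bac$ and $R'=ba'c$, and let $d$ be
the other neighbor of $b$ on $C$. We can write
\begin{align*}
C_0&=ba+A,& C_1&=ca+bd+B,\\
C'_0&=ba'+A,& C'_1&=ca'+bd+B.
\end{align*}
Take a twin gadget at $b$ with $W=\{a,a',d\}$, avoiding $U\cup V(P')$,
and put $P=P'+T_{a'}$. By \eqref{E_twin} and the choice of $P'$,
\[
C_0+T_{a'}+P'\leftrightarrow C'_0+T_a+P'\leftrightarrow C'_1+T_a+P'.
\]
Two more uses of \eqref{E_twin}, with a switch on $\Phi$ in between,
give
\[
ca'+bd+T_a\leftrightarrow ca'+ba+T_d\leftrightarrow ca+ba'+T_d
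\leftrightarrow ca+bd+T_{a'}.
\]
Thus $C_0+P\leftrightarrow C_1+P$.

In both cases we have added at most $21$ edges and $O(1)$ switches.
\end{proof}

\section{Sharp upper bound}\label{S_UB}

\subsection{Bounded changes}

\begin{lemma}[Bounded changes]\label{L_local}
With high probability, $G=\Gnp$ has the following property. If $M$ is a
flexible perfect matching and $M'$ is a perfect matching with
$|M\triangle M'|\le23$, then $M\leftrightarrow M'$ by $O(\log^4n)$
switches.
\end{lemma}

\begin{proof}
Put $A=M\setminus M'$ and $B=M'\setminus M$. Apply Lemmas \ref{L_fill}
and \ref{L_cat} to the cycles of $A\cup B$ in turn, avoiding $V(A)$ and
the catalysts already chosen. This gives a matching $P$ with
$O(\log^2n)$ edges, which avoids $V(A)$, such that
$A+P\leftrightarrow B+P$ by $O(\log^2n)$ switches.

Starting from $M$, we insert the edges of $P$ one at a time. Suppose
that the next edge $ac$ is not in the current matching, and let $b$ and
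$d$ be the current partners of $a$ and $c$. The edges $ab$ and $cd$
belong neither to $A$ nor to $P$. Let $U$ consist of $b$, $d$, the
vertices of $A$ and $P$, and all the vertices involved in earlier
insertions. This set is small. The set $N\subseteq M$ given by
flexibility avoids $U$, so it is still part of the current matching. We
can therefore insert $ac$ without touching $A$ or the edges of $P$ that
are already in place.

Once all of $P$ is present, we turn $A+P$ into $B+P$. No switch of the
insertions involved $V(A)$, so we can undo them in reverse order. The
result is $M'$.
\end{proof}

Let $\Omega^*$ be the family of edge sets of $G$ in which every vertex
has degree $1$, apart from at most two vertices of degree $0$ or $2$.

\begin{lemma}[Repair]\label{L_repair}
With high probability, there is a map $\psi:\Omega^*\to\Omega(G)$ that
fixes $\Omega(G)$ and satisfies $|X\triangle\psi(X)|\le11$ for all $X$.
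\end{lemma}

\begin{proof}
By Chernoff's bound and union bounds, the following hold with high
probability. All degrees are at least $np/2$. Any two vertices have at
most $\log n$ common neighbors. Any two disjoint sets of
$\lceil n^{0.6}\rceil$ vertices are joined by an edge.

Deleting at most two edges from $X$ leaves a matching $N$ that is
perfect or misses exactly two v\-er\-tices $u,v$. In the latter case,
choose $\lceil n^{0.2}\rceil$ edges of $N$ with an end adjacent to $u$,
and as many other edges with an end adjacent to $v$. On each side, the
opposite ends have at least $n^{0.65}$ neighbors in total, by the degree
and codegree bounds. So we can choose $\lceil n^{0.6}\rceil$ further
edges of $N$ for each side, all distinct, each with an end among these
neighbors. Their opposite ends form two disjoint sets, which are joined
by an edge. This gives an augmenting path with nine edges from $u$ to
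$v$.
\end{proof}

\subsection{The giant component}

\begin{proof}[Proof of Theorem \ref{T_main} for $\lambda>1/4$]
Let $Z=|\Omega(G)|$, and let $\beta$ be the proportion of perfect
matchings that are not flexible. By Proposition \ref{P_flex} and Lemma
\ref{L_plant}, with high probability $\beta\le n^{-A-46}$. We also
assume the conclusions of Lemmas \ref{L_local} and \ref{L_repair}. Each
fibre of $\psi$ has at most $n^{22}$ elements, and so
$|\Omega^*|\le n^{22}Z$.

Given $M,M'\in\Omega(G)$, list the edges of $M\triangle M'$ cycle by
cycle, going once around each cycle. Use a fixed rule that depends only
on the set $M\triangle M'$. For $0\le i\le n$, let $E_i$ consist of the
first $i$ edges of the list, or of all of them if there are fewer. Put
\[
M_i=M\triangle E_i,\qquad M'_i=M'\triangle E_i .
\]
Both sets belong to $\Omega^*$, and $M_0=M$ and $M_n=M'$. Since
$M_i\triangle M'_i=M\triangle M'$, the map $(M,M')\mapsto(M_i,M'_i)$ is
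injective for each $i$. The number of pairs $(M,M')$ for which some
$\psi(M_i)$ is not flexible is therefore at most
\[
(n+1)\cdot n^{22}\beta Z\cdot n^{22}Z\le n^{-A}Z^2 .
\]
For every other pair, consecutive terms of $\psi(M_0),\dots,\psi(M_n)$
are flexible and differ in at most $23$ edges. By Lemma \ref{L_local},
$M\leftrightarrow M'$ by $O(n\log^4n)$ switches. Finally, $\theta(G)$ is
at least the proportion of pairs that lie in a common component, so
$\theta(G)\ge1-n^{-A}$.
\end{proof}

\section{Sharp lower bound}\label{S_LB}

In this section $np^2\to\lambda<1/4$. Note that
$\rho=\sum_{q\ge0}\Cat(q)\lambda^q$.

\begin{proposition}[Few reachable edges]\label{P_LB}
In the planted model, $\E|R(M)|\le(\rho+o(1))n/2$.
\end{proposition}

\subsection{Witnesses}

We compare switching with a monotone process. Initially, the edges of
$M$ are \emph{active}. A \emph{step} chooses disjoint active edges
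$ab,cd$ (its inputs) such that $ac,bd$ (its outputs) are edges of $G$
and are not both active, and it activates the outputs. We perform steps
one at a time, for as long as possible. By induction on the number of
switches, every edge of $R(M)$ is eventually active.

The \emph{witness} $W(e)$ of an active edge $e$ is a set of steps. It is
empty if $e\in M$. Otherwise, it consists of the step that first
activated $e$, together with the witnesses of the two inputs of that
step.

\begin{lemma}[Excess edges]\label{L_excess}
Suppose that $W(e)$ has $q\ge1$ steps, and that $s$ edges of $M$ occur
as their inputs. Then these steps have at least $q+s-1$ distinct outputs
outside $M$.
\end{lemma}

\begin{proof}
Every vertex of a step of $W(e)$ lies on one of the $s$ edges. Start
with these edges, and add the outputs of the steps in chronological
order. Each step adds at least one new edge, because it activated one.
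The final graph is connected, so $s-1$ of the steps join two components.
Each of these adds two new edges.
\end{proof}

\subsection{Counting witnesses}

\begin{proof}[Proof of Proposition \ref{P_LB}]
Orient an active edge $e$, and explore $W(e)$ depth-first. When we reach
an oriented edge $(a,c)\notin M$ whose activating step has not yet been
visited, we make it an internal node. Its children are the inputs
$(a,b)$ and $(c,d)$ of that step. Every other edge that we reach becomes
a leaf. We obtain a plane binary tree with $q=|W(e)|$ internal nodes.
Call a leaf \emph{fresh} if it is the first occurrence of an edge of
$M$. There are $s$ fresh leaves and $r=q+1-s$ other leaves.

We can reconstruct the witness and the oriented edge by labelling the
tree from left to right, with children before parents. The label of an
internal node, and its step, are determined by its children. A fresh
leaf has at most $n$ possible labels. Any other leaf is an edge of $M$
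that has already appeared, or an output of a step that has already been
visited. Such a step is not an ancestor of the leaf, since inputs are
activated before they are used, so it has already been reconstructed.
Hence such a leaf has at most $8q$ possible labels.

By Lemma \ref{L_excess}, each possible witness is present with
probability at most $p^{q+s-1}=p^{2(s-1)+r}$. Put $\lambda_n=np^2$. The
expected number of oriented active edges with $|W(e)|=q$ is then at most
\begin{equation}\label{E_count}
\Cat(q)\sum_{r}\binom{q+1}r(8q)^r\,n\lambda_n^{q-r}p^r
\le n\,\Cat(q)\lambda_n^q\Big(1+\frac{8qp}{\lambda_n}\Big)^{q+1}.
\end{equation}
Let $\ell=\lceil\log^2n\rceil$. The last factor in \eqref{E_count} is
$1+o(1)$, uniformly for $q\le2\ell+1$. So the expected number of edges
with $|W(e)|\le\ell$ is at most $(\rho+o(1))n/2$.

If some witness has more than $\ell$ steps, then the first one to do so
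has at most $2\ell+1$. By \eqref{E_count}, this has probability at most
$2n\sum_{q>\ell}(4\lambda_n)^q=n^{-\omega(1)}$. Such witnesses therefore
contribute $o(1)$ to $\E|R(M)|$.
\end{proof}

\subsection{Subcritical components}

\begin{proof}[Proof of Theorem \ref{T_sub}]
The target of a present switch tree is an oriented edge of $R(M)$. By
Lemma \ref{L_trees} with $Q=\lceil\log\log n\rceil$, it is very likely
in the planted model that $|R(M)|\ge(\rho-o(1))n/2$. Together with
Proposition \ref{P_LB}, this implies that
\[
\P\big(|R(M)|>(\rho+\varepsilon)n/2\big)\to0
\]
for every $\varepsilon>0$. The latter event is increasing in $G$. The
two cases of Lemma \ref{L_plant} thus transfer the lower and the upper
estimate to a uniformly random perfect matching of $\Gnp$. As $\rho<2$,
with high probability $|R(M)|<n$. Every matching in the component of $M$
is a subset of $R(M)$, so there are at most $2^n$ of them.
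\end{proof}

\begin{proof}[Proof of Theorem \ref{T_main} for $\lambda<1/4$]
By Theorem \ref{T_sub}, the components with more than $2^n$ elements
together contain a vanishing proportion of $\Omega(\Gnp)$. Each of the
other components also contains a vanishing proportion, because
$|\Omega(\Gnp)|=n^{n/4+o(n)}$ with high probability.
\end{proof}

\section{Final remarks}

\subsection{Mixing}
Theorem \ref{T_main} bounds the distance between typical matchings, but
it gives no polynomial bound on the mixing time. Does the switch chain,
started from a typical perfect matching, mix in polynomial time for
every $\lambda>1/4$?

\subsection{Other spanning structures}
For perfect matchings, the trees of Section \ref{S_trees} and the discs
of Section \ref{S_cat} become abundant at the same density. For Hamilton
cycles or $r$-factors, there are more choices for each leaf of a tree,
whereas the count of discs is unchanged. It would be interesting to know
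whether these models have an intermediate phase, in which every edge can
be reached but there is no giant component.

\end{document}
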